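\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\onu}{\overline{\nu}}
\newcommand{\ox}{\overline{x}}
\newcommand{\ov}{\overline{v}}

\begin{document}

\title[Lifting stationary measures]{Lifting stationary measures on projective spaces: a short proof for block-Lyapunov dominated systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37H15; Secondary 60J05, 60B15}
\keywords{Stationary measures, random matrix products, Lyapunov exponents}

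\begin{abstract}
Consider an iid product of invertible linear maps of $V$ preserving a subspace $W$. Aoun and Sert proved that an ergodic stationary measure on $P(V/W)$ whose exponent exceeds the top Lyapunov exponent of $W$ has exactly one stationary lift to $P(V)\setminus P(W)$. We give a one-page proof under the same first moment assumption. It needs no recurrence estimate: we average in the compact space $P(V)$, observe that the limit cannot lie entirely in $P(W)$, and normalize the rest. We also give short proofs of their equidistribution result and of their theorem on the expanding case.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real or complex vector space $V$ of finite dimension. Let $g_1,g_2,\ldots$ be independent random elements of $\GL(V)$ with common law $\mu$, and put $L_n=g_n\cdots g_1$. We always assume that $\mu$ has a \emph{finite first moment}, which means that $\log N(g)$ is $\mu$-integrable, where $N(g)=\max\{\|g\|,\|g^{-1}\|\}$. A subspace $W$ is \emph{invariant} if every element of $\supp\mu$ preserves it. By Furstenberg--Kesten \cite{FKe}, such a subspace has a top Lyapunov exponent
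\begin{equation}\label{eq.lambda}
\lambda_1(W)=\lim_{n\to\infty}\frac1n\E\log\|L_n|_W\|\overset{\text{a.s.}}{=}\lim_{n\to\infty}\frac1n\log\|L_n|_W\|,
\end{equation}
with the convention $\lambda_1(\{0\})=-\infty$.

A measure $\nu$ on the projective space $P(V)$ is \emph{stationary} if $\mu\ast\nu=\nu$. The extreme points of the set of stationary probability measures are called \emph{ergodic}. Since Furstenberg's work \cite{F}, these measures have been used to describe the growth of $L_n$ through their \emph{cocycle averages}
\begin{equation}\label{eq.alpha}
\alpha(\nu)=\iint\sigma(g,x)\,d\mu(g)\,d\nu(x),
\qquad\text{where}\quad \sigma(g,[v])=\log\frac{\|gv\|}{\|v\|}.
\end{equation}

For reducible products, Furstenberg--Kifer \cite{FKi} and Hennion \cite{H} sorted the ergodic measures along a filtration of $V$ by invariant subspaces. To go further, one has to know which stationary probability measures $\onu$ on a quotient $P(V/W)$ have a \emph{lift}, that is, a stationary probability measure on $P(V)\setminus P(W)$ projecting to $\onu$. Aoun and Sert \cite{AS1} answered this question under domination assumptions on the exponents, and the answer is one of the ingredients of their general classification \cite{AS2}. The purpose of this note is to give a simpler proof. The three results stated in this introduction are theirs.

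\subsection{Contracting case}
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{AS1}}]\label{thm.contracting}
Suppose that $\mu$ has a finite first moment, that $W$ is an invariant subspace, and that $\onu$ is an ergodic stationary probability measure on $P(V/W)$. If
\[
\alpha(\onu)>\lambda_1(W),
\]
then $\onu$ has exactly one lift $\nu$.
\end{theorem}

The same method shows that equidistribution towards $\nu$ can be tested in the quotient.

\begin{proposition}[{\cite[Proposition 1.2]{AS1}}]\label{prop.equi}
Under the hypotheses of Theorem \ref{thm.contracting}, let $x\in P(V)\setminus P(W)$ have image $\ox$ in $P(V/W)$. Then, for weak convergence:
\begin{enumerate}
\item $\frac1n\sum_{i=0}^{n-1}\mu^{\ast i}\ast\delta_x\to\nu$ if and only if $\frac1n\sum_{i=0}^{n-1}\mu^{\ast i}\ast\delta_{\ox}\to\onu$;
\item $\frac1n\sum_{i=0}^{n-1}\delta_{L_ix}\to\nu$ a.s.\ if and only if $\frac1n\sum_{i=0}^{n-1}\delta_{L_i\ox}\to\onu$ a.s.
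\end{enumerate}
\end{proposition}

\subsubsection{Earlier proofs and the present one}
The difficulty in Theorem \ref{thm.contracting} is that $P(V)\setminus P(W)$ is not compact. When $W$ is a hyperplane, the walk is an affine recursion and the lift is the law of a convergent random series; see Brandt \cite{Bra} and Bougerol--Picard \cite{BP}. Under irreducibility, proximality and compact support assumptions, Benoist--Bru\`ere \cite{BB} obtain existence from a proper function contracted by the Markov operator. When the top exponent is simple and $W$ is the largest invariant subspace of slower growth, Aoun--Guivarc'h \cite{AG} use Oseledets' theorem. In that setting, and with an exponential moment, Barrientos--Malicet \cite{BM} have recently constructed a Lyapunov function and proved a spectral gap.

The only proof of the full statement that we know is that of \cite{AS1}. It first establishes tightness of the walk when every non-zero vector of $V/W$ grows faster than $W$, by checking the recurrence criterion of B\'enard--de Saxc\'e \cite{BS} for a power of $\mu$. The general case is then reduced to this one by means of the Furstenberg--Kifer--Hennion filtration, a second quotient, and the uniqueness assertion.

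Our observation is that \emph{tightness need not be proved}. Place $\onu$ on $P(W^\perp)$, average along the walk, and take a limit $\eta$ in $P(V)$. Projecting to $V/W$ does not increase norms, so $\alpha(\eta)\geq\alpha(\onu)>\lambda_1(W)$, and some of the mass of $\eta$ must lie outside $P(W)$. That part projects to a stationary measure bounded above by $\onu$. By extremality this projection is a multiple of $\onu$, and normalizing gives a lift. No drift estimate, filtration, random series or ergodic theorem enters this construction.

Computing the cocycle average of a Ces\`aro limit is the classical way to prove Furstenberg's formula \cite{F,FKi}, and it also appears in \cite[Corollary 3.3]{AS1}. Using growth rates to keep such limits off an invariant boundary is familiar in stochastic persistence \cite{SBA}. For uniqueness we keep the idea of \cite{AS1}, itself inspired by \cite{AG}, that the fibres over $P(V/W)$ are contracted. We compare each vector with its orthogonal projection on $W^\perp$, which removes the need for the affine coordinates, the double cover and the disintegration used there.

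\subsection{Expanding case}
Let $W=F_1(W)\supsetneq\cdots\supsetneq F_{k+1}(W)=\{0\}$ be the Furstenberg--Kifer--Hennion filtration of $W$, with exponents $\beta_1(W)>\cdots>\beta_{k+1}(W)=-\infty$. These are recalled in Theorem \ref{thm.FKH}. The second theorem of Aoun and Sert reads as follows.

\begin{theorem}[{\cite[Theorem 1.5]{AS1}}]\label{thm.expanding}
Suppose that $\mu$ has a finite first moment, that $W$ is an invariant subspace, and that $\onu$ is an ergodic stationary probability measure on $P(V/W)$ with
\begin{equation}\label{eq.gap}
\beta_{j+1}(W)<\alpha(\onu)<\beta_j(W)
\end{equation}
for some $1\leq j\leq k$. Let $E\subseteq V/W$ be the linear span of $\supp\onu$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] The measure $\onu$ has a lift.
\item[(ii)] Some invariant subspace $W'$ of $V$ satisfies $W'\cap W=F_{j+1}(W)$ and $(W'+W)/W=E$.
\end{itemize}
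When they hold, there is only one lift $\nu$, and $\alpha(\nu)=\alpha(\onu)$.
\end{theorem}

The proof in \cite{AS1} uses Furstenberg's limit measures, limits of normalized products, and return times to a finite index subgroup. We replace these by the remark that typical vectors for any lift grow at the rate $\alpha(\onu)$ (Lemma \ref{lem.growth}). This confines all lifts to one subspace, in which Theorem \ref{thm.contracting} applies. The critical case $\alpha(\onu)=\beta_j(W)$ is the subject of \cite{AS2} and is not considered here.

\medskip

Section \ref{sec.prelim} fixes notation and recalls standard facts. In Section \ref{sec.contracting} we prove Theorem \ref{thm.contracting} (\S\S\ref{subsec.unique}--\ref{subsec.exist}) and then Proposition \ref{prop.equi}. Theorem \ref{thm.expanding} is proved in Section \ref{sec.expanding}. No result of \cite{AS1,AS2} is used.

\section{Preliminaries}\label{sec.prelim}

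\subsection{Notation}
Choose an inner product on $V$ and give $V/W$ the quotient norm. The laws induced by $\mu$ on $\GL(W)$ and $\GL(V/W)$ have finite first moments, and we use the same symbols $L_n$, $\sigma$, $\alpha$ in these spaces. The class $\ov\in V/W$ of a vector $v$ satisfies
\begin{equation}\label{eq.norm}
\|\ov\|\leq\|v\|,\qquad\text{with equality if } v\in W^\perp.
\end{equation}
Write $X=P(V)\setminus P(W)$. This is an open set, and $gX=X$ for $g\in\supp\mu$. The projection $\pi:X\to P(V/W)$, $x\mapsto\ox$, is continuous and equivariant. Let $s:P(V/W)\to P(W^\perp)$ be the inverse of its restriction to $P(W^\perp)$. Measures on $X$ are regarded as measures on $P(V)$.

\subsection{Ces\`aro averages}
We use \eqref{eq.alpha} to define $\alpha(\rho)$ for every probability measure $\rho$ on $P(V)$, stationary or not. Since $|\sigma(g,x)|\leq\log N(g)$, the function $x\mapsto\int\sigma(g,x)\,d\mu(g)$ is continuous, and so $\alpha$ is weakly continuous. Put
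\[
A_n\rho=\frac1n\sum_{i=0}^{n-1}\mu^{\ast i}\ast\rho .
\]
This sequence has limit points because $P(V)$ is compact. They are stationary because $\mu\ast A_n\rho-A_n\rho$ has total variation at most $2/n$. Taking expectations in the telescoping sum
\begin{equation}\label{eq.cocycle}
\sigma(L_n,x)=\sum_{i=0}^{n-1}\sigma(g_{i+1},L_ix),\qquad L_0=\mathrm{id},
\end{equation}
gives
\begin{equation}\label{eq.average}
\alpha(A_n\rho)=\frac1n\int\E\,\sigma(L_n,x)\,d\rho(x).
\end{equation}
If $\rho$ is stationary, the left side is $\alpha(\rho)$ for all $n$. Letting $n\to\infty$ shows that $\alpha(\rho)$ is then independent of the norm. As $\sigma(L_n,x)\leq\log\|L_n|_W\|$ for $x\in P(W)$, it also shows that
\begin{equation}\label{eq.boundary}
\alpha(\rho)\leq\lambda_1(W)\quad\text{for every stationary probability measure $\rho$ on $P(W)$.}
\end{equation}

\subsection{Birkhoff's theorem}\label{subsec.birkhoff}
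Let $\Prob=\mu^{\otimes\N}$ and let $\rho$ be a stationary probability measure on $P(V)$ or $P(V/W)$. The map $((g_i)_{i\geq1},x)\mapsto((g_{i+1})_{i\geq1},g_1x)$ preserves $\Prob\otimes\rho$, and it is ergodic when $\rho$ is; see \cite[Chapter 2]{BQ}. By \eqref{eq.cocycle} and Birkhoff's theorem, $\frac1n\sigma(L_n,x)$ converges $\Prob\otimes\rho$-a.e.\ to a function with integral $\alpha(\rho)$. In particular, if $\onu$ is ergodic on $P(V/W)$, then
\begin{equation}\label{eq.birkhoff}
\frac1n\log\|L_n\ov\|\longrightarrow\alpha(\onu)\quad\text{a.s., for $\onu$-a.e.\ }[\ov].
\end{equation}

\section{Contracting case}\label{sec.contracting}

Throughout this section $\onu$ is an ergodic stationary probability measure on $P(V/W)$, and we set
\[
\nu_0=s_\ast\onu.
\]
We assume $W\neq\{0\}$, since otherwise there is nothing to prove. Theorem \ref{thm.contracting} is the conjunction of Propositions \ref{prop.unique} and \ref{prop.exist}, whose proofs are independent of each other.

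\subsection{Uniqueness}\label{subsec.unique}

\begin{proposition}\label{prop.unique}
If $\alpha(\onu)>\lambda_1(W)$ and $\nu$ is a lift of $\onu$, then $\nu=\lim_n\mu^{\ast n}\ast\nu_0$. In particular, there is at most one lift.
\end{proposition}

\begin{proof}
The usual distance on $P(V)$ satisfies
\[
d([a],[b])=\frac{\|a\wedge b\|}{\|a\|\|b\|}=\frac{\|(a-b)\wedge b\|}{\|a\|\|b\|}\leq\frac{\|a-b\|}{\|a\|}.
\]
Given $x=[v]\in X$, write $v=w+u$ with $w\in W$ and $u\in W^\perp$. Then $s(\ox)=[u]$, so
\[
d\big(L_nx,L_ns(\ox)\big)\leq\frac{\|L_nw\|}{\|L_nv\|}\leq\frac{\|L_n|_W\|\,\|w\|}{\|L_n\ov\|}.
\]
By \eqref{eq.lambda} and \eqref{eq.birkhoff}, the right side tends to $0$ almost surely, for $\nu$-a.e.\ $x$. Let $f$ be a continuous function on $P(V)$. As $\nu$ is stationary and $\pi_\ast\nu=\onu$,
\[
\int f\,d\nu-\int f\,d(\mu^{\ast n}\ast\nu_0)=\int\E\big[f(L_nx)-f(L_ns(\ox))\big]\,d\nu(x).
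\]
This tends to $0$ by uniform continuity of $f$ and dominated convergence.
\end{proof}

\subsection{Existence}\label{subsec.exist}
We first show that a partial loss of mass to $P(W)$ does no harm.

\begin{lemma}\label{lem.mass}
Let $\eta_n$ be probability measures on $X$ such that $\pi_\ast\eta_n\to\onu$. Suppose that they converge in $P(V)$ to a stationary measure $\eta$ with $t:=\eta(X)>0$. Then $\nu=t^{-1}\eta|_X$ is a lift of $\onu$.
\end{lemma}

\begin{proof}
The probability measure $\nu$ is stationary because $X$ is invariant. Let $f\geq0$ be continuous on $P(V/W)$. Since $X$ is open, the extension of $f\circ\pi$ by zero is lower semicontinuous on $P(V)$. Hence
\[
t\int f\,d\pi_\ast\nu=\int_Xf\circ\pi\,d\eta\leq\liminf_{n\to\infty}\int_Xf\circ\pi\,d\eta_n=\int f\,d\onu .
\]
Thus $\onu-t\,\pi_\ast\nu$ is a non-negative stationary measure of mass $1-t$. As $\onu$ is extremal and $t>0$, it follows that $\pi_\ast\nu=\onu$.
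\end{proof}

\begin{proposition}\label{prop.exist}
If $\alpha(\onu)>\lambda_1(W)$, then $\onu$ has a lift.
\end{proposition}

\begin{proof}
The measures $A_n\nu_0$ are carried by $X$ and project to $A_n\onu=\onu$. By \eqref{eq.norm}, we have $\sigma(L_n,s(y))\geq\sigma(L_n,y)$ for all $y\in P(V/W)$. Applying \eqref{eq.average} in $V$ and in $V/W$, we get
\[
\alpha(A_n\nu_0)\geq\alpha(A_n\onu)=\alpha(\onu).
\]
Let $\eta$ be a limit point of $(A_n\nu_0)$ in $P(V)$. It is stationary, and $\alpha(\eta)\geq\alpha(\onu)>\lambda_1(W)$. By \eqref{eq.boundary}, it is not carried by $P(W)$. Lemma \ref{lem.mass}, applied along a subsequence, now provides a lift.
\end{proof}

The proof of Theorem \ref{thm.contracting} is complete.

\subsection{Growth rate of a lift and equidistribution}
For $x=[v]\in X$, put $h(x)=\log(\|v\|/\|\ov\|)$. Then $0\leq h<\infty$ and
\begin{equation}\label{eq.coboundary}
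\sigma(L_n,x)-\sigma(L_n,\ox)=h(L_nx)-h(x).
\end{equation}
The next lemma is an instance of the standard fact that a measurable coboundary does not change Birkhoff limits. It requires no domination assumption.

\begin{lemma}\label{lem.growth}
Let $\nu$ be any lift of $\onu$. Then $\frac1n\sigma(L_n,x)\to\alpha(\onu)$ almost surely, for $\nu$-a.e.\ $x$. Moreover, $\alpha(\nu)=\alpha(\onu)$.
\end{lemma}

\begin{proof}
Under $\Prob\otimes\nu$, the law of $h(L_nx)$ does not depend on $n$. So the right side of \eqref{eq.coboundary}, divided by $n$, tends to $0$ in probability. By \S\ref{subsec.birkhoff}, both $\frac1n\sigma(L_n,x)$ and $\frac1n\sigma(L_n,\ox)$ converge almost everywhere, and their limits must therefore agree. The first limit has integral $\alpha(\nu)$, and the second is the constant $\alpha(\onu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.equi}]
Since $\nu(X)=1$, probability measures on $X$ converge to $\nu$ weakly in $X$ if and only if they do so in $P(V)$. The two direct implications follow from the continuity of $\pi$. We prove the converses.

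(1) Put $\eta_n=A_n\delta_x$ and let $\eta$ be a limit point in $P(V)$; it is stationary. By \eqref{eq.average} and \eqref{eq.coboundary},
\begin{equation}\label{eq.lower}
\alpha(\eta_n)\geq\alpha(\pi_\ast\eta_n)-o(1),
\end{equation}
so $\alpha(\eta)\geq\alpha(\onu)$. Let $t=\eta(X)$. Lemma \ref{lem.mass} and uniqueness give $\eta|_X=t\nu$. By Lemma \ref{lem.growth} and \eqref{eq.boundary},
\[
\alpha(\onu)\leq\alpha(\eta)\leq t\,\alpha(\onu)+(1-t)\lambda_1(W).
\]
Hence $t=1$ and $\eta=\nu$.

(2) Now put $\eta_n=\frac1n\sum_{i=0}^{n-1}\delta_{L_ix}$. The same argument applies once we know that, almost surely, all limit points are stationary and \eqref{eq.lower} holds. This follows from Breiman's martingale argument \cite{Bre}. Indeed, if $\psi(g,z)$ is measurable and $|\psi(g,z)|\leq\Psi(g)$ with $\Psi\in L^1(\mu)$, then
\[
\frac1n\sum_{i=0}^{n-1}\Big(\psi(g_{i+1},L_ix)-\int\psi(g,L_ix)\,d\mu(g)\Big)\longrightarrow0\quad\text{a.s.}
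\]
For $\psi\mathbf 1_{\{\Psi\leq M\}}$ this is the strong law for bounded martingale differences. By the usual strong law, the remainder contributes at most $2\int_{\{\Psi>M\}}\Psi\,d\mu$ in the limit, and we let $M\to\infty$.

Taking $\psi(g,z)=f(gz)$, with $f$ in a countable dense subset of $C(P(V))$, shows that the limit points are stationary. Taking $\psi(g,z)=\sigma(g,z)-\sigma(g,\overline z)$ for $z\in X$ gives
\[
\alpha(\eta_n)-\alpha(\pi_\ast\eta_n)=\frac{h(L_nx)-h(x)}{n}+o(1),
\]
which implies \eqref{eq.lower} because $h\geq0$.
\end{proof}

\section{Expanding case}\label{sec.expanding}

We recall the result that defines the objects in the statement of Theorem \ref{thm.expanding}.

\begin{theorem}[Furstenberg--Kifer \cite{FKi}, Hennion \cite{H}]\label{thm.FKH}
Suppose that $\mu$ has a finite first moment. Every invariant subspace $U$ has a filtration $U=F_1(U)\supsetneq\cdots\supsetneq F_{m+1}(U)=\{0\}$ by invariant subspaces, with real numbers $\beta_1(U)>\cdots>\beta_m(U)$, such that each $v\in F_i(U)\setminus F_{i+1}(U)$ satisfies $\frac1n\log\|L_nv\|\to\beta_i(U)$ almost surely.
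\end{theorem}

We call this limit the \emph{growth rate} of $v$, and we give the zero vector the growth rate $\beta_{m+1}(U)=-\infty$. Applying the theorem to the vectors of a basis of $F_i(U)$ shows that $\lambda_1(F_i(U))=\beta_i(U)$.

\begin{proof}[Proof of Theorem \ref{thm.expanding}]
Write $F=F_{j+1}(W)$. Note that $E$ is the smallest subspace with $\onu(P(E))=1$. By stationarity, $\onu(P(g^{-1}E))=1$ for $\mu$-a.e.\ $g$. So the stabilizer of $E$, which is closed, has full measure, and $E$ is invariant.

(ii)$\Rightarrow$(i). Let $W'$ be as in (ii). The projection identifies $W'/F$ equivariantly with $E$, and $X\cap P(W')=P(W')\setminus P(F)$. Since $\lambda_1(F)=\beta_{j+1}(W)<\alpha(\onu)$, Theorem \ref{thm.contracting} applies to the pair $F\subset W'$. It shows that $\onu$ has exactly one lift carried by $P(W')$.

(i)$\Rightarrow$(ii). Let $S$ be the set of vectors of $V$ with growth rate at most $\alpha(\onu)$. It is one of the spaces $F_i(V)$, and $S\cap W=F$ by \eqref{eq.gap}. Hence
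\[
W_0=\{v\in S:\ \ov\in E\}
\]
is an invariant subspace with $W_0\cap W=F$. By Lemma \ref{lem.growth}, every lift of $\onu$ is carried by $P(W_0)$. If a lift exists, the image of $W_0$ in $V/W$ is thus a subspace of $E$ whose projectivization carries $\onu$, so it equals $E$. Therefore $W'=W_0$ satisfies (ii).

Finally, suppose that (i) and (ii) hold. All lifts are carried by $P(W_0)$, and the first part of the proof shows that $P(W_0)$ carries only one. Its cocycle average is $\alpha(\onu)$ by Lemma \ref{lem.growth}.
\end{proof}

\end{document}
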